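\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Ker{\operatorname{Ker}}
\def\Sp{\operatorname{Sp}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{An elementary computation of the abelianization\\ of a symmetric mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_2:\Sigma_{2g-1,2r}\to\Sigma_{g,r}$ be an unbranched double cover, where $g\ge4$ and $r=0,1$. We give a short proof of Sato's theorem on the abelianizations of the symmetric mapping class group $\hat{\M}_{(g,r)}(p_2)$ and of its images in the mapping class group and in the symplectic group. The homomorphism onto $\Z/4\Z$ is given by a one-line formula on the homology of the unit tangent bundle. The proof uses no theta functions and no structure theorem for the Torelli group or for congruence subgroups.
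\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma_{g,r}$ be a compact connected oriented surface of genus $g$ whose boundary has $r\in\{0,1\}$ components, and let $\M_{g,r}$ be its mapping class group. The index $r=0$ is omitted. Fix a connected unbranched double cover $p_2:\Sigma_{2g-1,2r}\to\Sigma_{g,r}$, with deck involution $t$. Consider the orientation preserving diffeomorphisms of $\Sigma_{2g-1,2r}$ that commute with $t$ and are the identity on the boundary. Their group of path components is the symmetric mapping class group $\hat{\M}_{(g,r)}(p_2)$ of Birman--Hilden \cite{BH}. Its image in $\M_{g,r}$ is a finite index subgroup $\M_{g,r}(p_2)$, and its image in $\Sp(2g;\Z)$ is denoted by $\Gamma_g(p_2)$.

The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Sato \cite{Sato}]\label{main}
Let $g\ge4$ and $r=0,1$. Then
\begin{gather*}
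H_1(\hat{\M}_{(g,r)}(p_2);\Z)\cong H_1(\M_{g,1}(p_2);\Z)\cong\Z/4\Z,\\
H_1(\M_g(p_2);\Z)\cong
\begin{cases}
\Z/4\Z&\text{if $g$ is odd},\\
\Z/2\Z&\text{if $g$ is even},
\end{cases}\\
H_1(\Gamma_g(p_2);\Z)\cong\Z/2\Z.
\end{gather*}
\end{theorem}

Sato bounds these groups from above using Igusa's generators of the level 2 congruence subgroup and Johnson's computation of the abelianization of the Torelli group. He detects the element of order 4 using Prym varieties, the Farkas--Rauch relations between theta constants, and the theta transformation law. Later, Serv\'an \cite{Servan} deduced a generating set of $\M_g(p_2)$ from Humphries' theorem \cite{Hum} that squares of Dehn twists generate the level 2 mapping class group. He used it to bound the abelianization, and to reprove the case of $\M_g(p_2)$ with $g$ even. On the level 2 mapping class group itself, homomorphisms to $\Z/8\Z$ have been constructed from Rochlin invariants of mapping tori (Sato \cite{Sato2}; see also Lewis \cite{Lewis}). Recently, Zhong \cite{Zhong} treated cyclic covers of odd prime degree $p$. There the abelianization is detected by two homomorphisms to $\Z/p\Z$, one read off from the action on homology and one from Morita's crossed homomorphism.

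The main point of our proof is an explicit homomorphism. Let $b$ be a simple closed curve dual to the cover, and let $B$ be the class of its tangent lift in the first homology of the unit tangent bundle of $\Sigma_{g,1}$. This homology group carries an invariant $\Z/2\Z$-valued quadratic function $Q$. Every $f\in\M_{g,1}(p_2)$ satisfies $fB=B+2u_f$ for a unique class $u_f$, and we put
\[
e(f)=B\cdot u_f+2Q(u_f)\in\Z/4\Z .
\]
Neither term is additive in $f$, but the two errors cancel. We show that $e$ is the abelianization of $\M_{g,1}(p_2)$. The other groups in Theorem \ref{main} are quotients of this one, so it only remains to evaluate $e$ on bounding pair maps.

The action on the homology of the unit tangent bundle is taken from Trapp \cite{Trapp} and Humphries--Johnson \cite{HJ}, and $Q$ is a form of Johnson's quadratic function of a spin structure \cite{Johnson}. We prove the few facts about them that we need. The formula for $e$ may be viewed as a degree 2 counterpart of Zhong's pair of homomorphisms, and we have not found it in the literature. Our upper bound is close in spirit to Serv\'an's, and Lemma \ref{odd} is a version of his connectivity lemma for curves that do not lift to the cover. However, we replace Humphries' theorem on the level 2 group by a direct argument. The only inputs are the textbook facts listed in Subsection \ref{facts}.

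In Section \ref{quot}, we write all the groups in Theorem \ref{main} as quotients of $\M_{g,1}(p_2)$. In Section \ref{upper}, we show that $H_1(\M_{g,1}(p_2);\Z)$ is cyclic of order dividing 4. In Section \ref{lower}, we construct $e$ and finish the proof.

\section{The symmetric mapping class group as a quotient}\label{quot}

Throughout, $g\ge4$ and $\Sigma=\Sigma_{g,1}=\Sigma_g-\operatorname{Int}D$ for a closed disk $D$. A \emph{curve} is a smooth simple closed curve, and we use the same letter for a curve and its homology class. The handedness of the Dehn twist $T_c$ is chosen so that it acts on homology by $v\mapsto v+(c\cdot v)c$. For a compact oriented surface $F$, we denote by $\M(F)$ its mapping class group relative to the boundary.

\subsection{Standard facts on mapping class groups}\label{facts}

The following facts can be found in Chapters 1--5 of Farb--Margalit \cite{FM}.

\begin{itemize}
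\item[(F1)] $\M_{g,1}$ acts transitively on the isotopy classes of nonseparating curves. The stabilizer of such a curve, with an orientation, is the image of the mapping class group of the surface cut along it.

\item[(F2)] Let $x,y$ be curves that cross exactly once, and let $\delta$ be the boundary of a regular neighborhood of $x\cup y$. Then $T_xT_y(x)=y$, the class $T_yT_x^2T_y$ maps $x$ to itself reversing its orientation, and
\[
(T_x^2T_y)^4=(T_xT_y)^6=T_\delta .
\]

\item[(F3)] If $F$ is connected of genus at least 3, then $\M(F)$ is perfect (Powell, Harer).

\item[(F4)] (The Birman exact sequence.) Let $F'$ be obtained from a connected surface $F$ by capping one boundary circle with a disk $\Delta$, and assume $\chi(F')<0$. Then $\M(F)\to\M(F')$ is surjective. Its kernel consists of the classes obtained by sliding $\Delta$ along loops in $F'$, and is a central extension of $\pi_1(F')$ by $\langle T_{\partial\Delta}\rangle$. Sliding along a simple loop $\gamma$ gives $T_xT_y^{-1}$ up to a power of $T_{\partial\Delta}$, where $x,y$ are the boundary curves of an annular neighborhood of $\gamma\cup\Delta$.

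\item[(F5)] (The Humphries generators.) $\M_{g,1}$ is generated by the twists along nonseparating curves $c_0,c_1,\dots,c_{2g}$, where $c_1,\dots,c_{2g}$ form a chain, and so a basis of $H_1(\Sigma;\Z)$, and $c_0,c_1,c_3$ bound a pair of pants.
\end{itemize}

\subsection{Lifting to the double cover}

The monodromy of $p_2$ is the intersection number with a nonzero class $\beta\in H_1(\Sigma;\Z/2\Z)=H_1(\Sigma_g;\Z/2\Z)$. We call a curve or loop $c$ \emph{even} or \emph{odd} according as $c\cdot\beta=0$ or $1$. Odd curves are nonseparating.

A diffeomorphism of $\Sigma_{g,r}$ lifts to the cover if and only if it fixes $\beta$. In that case it has two lifts, and both commute with $t$. Isotopies lift as well. Hence $\M_{g,r}(p_2)$ is the stabilizer of $\beta$. We put
\[
G=\M_{g,1}(p_2).
\]
When $r=1$, exactly one of the two lifts is the identity on the boundary, so $\hat{\M}_{(g,1)}(p_2)\cong G$. When $r=0$, the kernel of $\hat{\M}_{(g)}(p_2)\to\M_g(p_2)$ is $\{1,t\}$. Here $t$ is not isotopic to the identity, since it has no fixed point and $\chi(\Sigma_{2g-1})\ne0$.

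Let $\Pi=\Ker(\M_{g,1}\to\M_g)$, and let $\mathcal{I}_{g,1}=\Ker(\M_{g,1}\to\Sp(2g;\Z))$ be the Torelli group. Both are contained in $G$. Let $\varepsilon:\Pi\to\Z/2\Z$ be the surjective homomorphism that sends a slide of $D$ along $\gamma$ to $\gamma\cdot\beta$.

\begin{proposition}\label{quotients}
We have
\[
\hat{\M}_{(g,1)}(p_2)\cong G,\quad
\hat{\M}_{(g)}(p_2)\cong G/\Ker\varepsilon,\quad
\M_g(p_2)\cong G/\Pi,\quad
\Gamma_g(p_2)\cong G/\mathcal{I}_{g,1}.
\]
\end{proposition}

\begin{proof}
Only the second isomorphism remains to be proved. Define a homomorphism $\lambda:G\to\hat{\M}_{(g)}(p_2)$ by extending a diffeomorphism by the identity on $D$ and taking the lift that is the identity on $p_2^{-1}(D)$. It covers the surjection $G\to\M_g(p_2)$, whose kernel is $\Pi$.

An element $f\in\Pi$ is the end of an isotopy of $\Sigma_g$ that slides $D$ along a loop $\gamma$. Lift this isotopy, starting from the identity. The final map is a lift of $f$, and it exchanges the two components of $p_2^{-1}(D)$ exactly when $\gamma$ is odd. Therefore $\lambda(f)=t^{\varepsilon(f)}$. It follows that $\lambda$ is surjective with kernel $\Ker\varepsilon$.
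\end{proof}

\section{An upper bound for the order of $H_1(\M_{g,1}(p_2);\Z)$}\label{upper}

Fix a curve $b\subset\Sigma$ representing $\beta$ and a curve $a$ crossing it exactly once, oriented so that $a\cdot b=1$. Then $T_b$ and $T_a^2$ belong to $G$. Let $\delta$ be the boundary of a regular neighborhood of $a\cup b$, and let $S$ be the closure of the complement of this neighborhood. In this section we prove that $[T_a^2]$ generates $H_1(G;\Z)$ and has order dividing 4.

\subsection{Even curves and odd curves}

\begin{lemma}\label{even}
The commutator subgroup $[G,G]$ contains the image of $\M(S)$ and the twist along every even nonseparating curve.
\end{lemma}

\begin{proof}
Let $b'$ be any curve representing $\beta$. Cutting $\Sigma$ along $b'$ gives a connected surface of genus $g-1\ge3$. Its mapping class group maps into $G$, hence into $[G,G]$ by (F3). Taking $b'=b$ proves the first assertion.

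For the second, it suffices to find such a $b'$ disjoint from a given even nonseparating curve $c$. Make $b$ transverse to $c$. The number of crossings is even, so we can group them into pairs that are adjacent along $c$, and remove each pair by surgery on $b$ along the arc of $c$ between them. Then join the resulting components by bands in the connected surface $\Sigma-c$. Neither operation changes the mod 2 homology class.
\end{proof}

\begin{lemma}\label{odd}
The group $[G,G]$ acts transitively on the isotopy classes of odd curves.
\end{lemma}

\begin{proof}
Let $x,y$ be odd curves meeting transversely in $n$ points.

If $n=1$, the curve $d=T_x(y)$ is even and nonseparating, so $T_d\in[G,G]$. By (F2), $T_d(x)=T_xT_yT_x^{-1}(x)=y$.

If $n=0$, some curve $d$ crosses each of $x,y$ exactly once, because both are nonseparating. Replacing $d$ by $T_x(d)$ if necessary, we may assume that $d$ is odd. Now apply the case $n=1$ twice.

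If $n\ge2$, take an arc $\sigma\subset y$ between two consecutive crossings. Its endpoints divide $x$ into arcs $\alpha_1,\alpha_2$. The classes of $\sigma\cup\alpha_1$ and $\sigma\cup\alpha_2$ add up to $x$ mod 2, so one of them is odd. Push this curve off itself, toward the inside of one of its two corners. The result is an odd curve that meets $x$ at most once and $y$ at most $(n-2)+1$ times. We conclude by induction on $n$.
\end{proof}

\subsection{A generator of the first homology group}

\begin{proposition}\label{cyclic}
The group $H_1(G;\Z)$ is generated by $[T_a^2]$, and $4[T_a^2]=0$.
\end{proposition}

\begin{proof}
By (F2),
\begin{equation}\label{chain}
(T_a^2T_b)^4=T_\delta .
\end{equation}
Lemma \ref{even} gives $[T_b]=[T_\delta]=0$, so $4[T_a^2]=0$.

Let $K$ be the subgroup generated by $[G,G]$ and $T_a^2$. We must show that $K=G$. Let $L$ be the normal subgroup of $\M_{g,1}$ generated by the squares of the twists along nonseparating curves. It acts trivially on $H_1(\Sigma;\Z/2\Z)$, and $L\subset K$ by Lemmas \ref{even} and \ref{odd}. Reducing \eqref{chain} modulo $L$, we see that $T_\delta\in L$.

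Let $f\in G$. The curve $f(a)$ is odd. Multiplying $f$ by an element given by Lemma \ref{odd}, and by $T_bT_a^2T_b\in K$ if necessary, we may assume that $f$ fixes the oriented curve $a$. Then $f$ comes from $\M(F)$, where $F$ is $\Sigma$ cut along $a$. Cap one of the two new boundary circles with a disk. The resulting surface $F'$ is the union of $S$ and an annulus, so $\M(S)\to\M(F')$ is surjective. The image of $\M(S)$ lies in $K$. Hence we may further assume that $f$ is a slide of the disk along a loop in $F'$.

Choose simple loops $\gamma_0,\gamma_1,\dots,\gamma_{2g-2}$ that generate $\pi_1(F')$ and meet only at the base point, where $\gamma_0$ is the core of the annulus and the others are the standard loops around the handles of $S$. The classes of $\gamma_1,\dots,\gamma_{2g-2}$ are linearly independent in $H_1(\Sigma;\Z/2\Z)/\langle a\rangle$. By (F4), the slide along $\gamma_0$ lies in $\langle T_\delta,T_a\rangle$. So $f$ is a word in $T_a$, $T_\delta$ and the slides
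\[
P_i=T_{x_i}T_{y_i}^{-1}\qquad(1\le i\le 2g-2)
\]
along the other loops. The twist $T_a$ commutes with all of these.

If a simple loop in $F'$ has nonzero class in $H_1(\Sigma;\Z/2\Z)/\langle a\rangle$, then the slide along it is a product of powers of twists along disjoint nonseparating curves, so its square lies in $L$. This applies to $\gamma_i$ for $i\ge1$. For $1\le i<j$, it also applies to the simple loop $\gamma_i^{\pm1}\gamma_j^{\pm1}$ obtained, for suitable signs, by smoothing $\gamma_i\cup\gamma_j$ at the base point. Thus $P_i^2\equiv(P_iP_j)^2\equiv1$ modulo $L$, and the $P_i$ commute modulo $L$. Therefore
\[
f\equiv T_a^{k}\prod_{i\in I}P_i\pmod L
\]
for some $k\in\{0,1\}$ and $I\subset\{1,\dots,2g-2\}$.

Finally we use $f\beta=\beta$, computing in mod 2 homology. We have $x_i+y_i=a$. So if $v\cdot a=1$, then exactly one of $x_i\cdot v$ and $y_i\cdot v$ is nonzero, which gives $P_iv\equiv v+\gamma_i$ modulo $a$ and $P_iv\cdot a=1$. Hence $f\beta\equiv\beta+\sum_{i\in I}\gamma_i$ modulo $a$, and $I$ is empty. Then $f\beta=\beta+ka$, so $k=0$. Thus $f\in L\subset K$.
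\end{proof}

\section{A surjective homomorphism $\M_{g,1}(p_2)\to\Z/4\Z$}\label{lower}

\subsection{The homology of the unit tangent bundle}

Let $U\Sigma\cong\Sigma\times S^1$ be the circle bundle of tangent directions of $\Sigma$, and put $\tilde H=H_1(U\Sigma;\Z)$. This is a free abelian group, and there is an exact sequence
\[
0\to\Z z\to\tilde H\to H_1(\Sigma;\Z)\to0,
\]
where $z$ is the class of the positively oriented fiber. We pull back the intersection form to $\tilde H$. The group $\M_{g,1}$ acts on $\tilde H$ by derivatives, preserving $z$ and this form. An oriented curve $c$, equipped with its tangent direction, defines a class $\vec c\in\tilde H$. Reversing the orientation of $c$ changes $\vec c$ to $-\vec c$.

We need two formulas. First,
\begin{equation}\label{twist}
T_c(v)=v+(\vec c\cdot v)\,\vec c\qquad(v\in\tilde H).
\end{equation}
Indeed, on an annulus around $c$ the twist has the form $(\theta,s)\mapsto(\theta+h(s),s)$, so it preserves the vector field $\partial/\partial\theta$. Represent $v$ by a loop that crosses the annulus along segments on which $\theta$ is constant, and that points in the direction $\partial/\partial\theta$ there. Then $T_c$ adds one copy of $\pm\vec c$ for each crossing, according to its sign.

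Second, if $d_1,\dots,d_m$ form the oriented boundary of a subsurface $F$, then
\begin{equation}\label{PH}
\vec d_1+\dots+\vec d_m=\chi(F)\,z .
\end{equation}
This is the Poincar\'e--Hopf theorem for a vector field on $F$ that is positively tangent to the boundary.

\begin{lemma}\label{Q}
There is an $\M_{g,1}$-invariant function $Q:\tilde H\to\Z/2\Z$ such that
\[
Q(u+v)=Q(u)+Q(v)+u\cdot v,
\]
$Q(z)=1$, and $Q(\vec c\,)=1$ for every nonseparating curve $c$.
\end{lemma}

\begin{proof}
Take the curves $c_i$ of (F5). The classes $z,\vec c_1,\dots,\vec c_{2g}$ form a basis of $\tilde H$. Let $Q$ be the unique function that satisfies the displayed identity and has the value 1 on this basis. Note that $Q(nv)=nQ(v)$ for $n\in\Z$. By \eqref{PH}, $\vec c_0=\pm\vec c_1\pm\vec c_3\pm z$. The three terms are pairwise orthogonal, so $Q(\vec c_0)=1$ as well. For $0\le i\le 2g$ and $n=\vec c_i\cdot v$, formula \eqref{twist} gives
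\[
Q(T_{c_i}v)=Q(v)+n+n^2=Q(v).
\]
So $Q$ is invariant by (F5), and the last assertion follows from (F1).
\end{proof}

\subsection{Definition of the homomorphism $e$}

Put $B=\vec b$. An element $f\in G$ fixes $b$ in mod 2 homology, so $fB=B+2u+kz$ for some $u\in\tilde H$ and $k\in\{0,1\}$. Applying $Q$ gives $Q(B)=Q(fB)=Q(B)+k$, so $k=0$. Hence there is a unique $u_f\in\tilde H$ with
\[
fB=B+2u_f .
\]

\begin{definition}
For $f\in G$, we put $e(f)=B\cdot u_f+2Q(u_f)\in\Z/4\Z$.
\end{definition}

\begin{theorem}\label{e}
The map $e:G\to\Z/4\Z$ is a homomorphism, and $e(T_a^2)=1$.
\end{theorem}

\begin{proof}
For $f,f'\in G$, we have $u_{ff'}=u_f+fu_{f'}$. Since
\[
B\cdot u_{f'}=fB\cdot fu_{f'}=B\cdot fu_{f'}+2\,u_f\cdot fu_{f'},
\]
and since $Q$ is invariant, we obtain in $\Z/4\Z$
\begin{align*}
B\cdot u_{ff'}&=B\cdot u_f+B\cdot u_{f'}-2\,u_f\cdot fu_{f'},\\
2Q(u_{ff'})&=2Q(u_f)+2Q(u_{f'})+2\,u_f\cdot fu_{f'}.
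\end{align*}
Adding these gives $e(ff')=e(f)+e(f')$.

For $f=T_a^2$, formula \eqref{twist} gives $u_f=\vec a$. Hence $e(f)=b\cdot a+2=1$.
\end{proof}

\begin{lemma}\label{BP}
If two disjoint curves $x,y$ form the boundary of a connected subsurface of $\Sigma$ of genus $h$, then $e(T_xT_y^{-1})=2h\,(x\cdot\beta)$.
\end{lemma}

\begin{proof}
Orient the curves so that the boundary of the subsurface is $x-y$. Then $x\cdot b=y\cdot b$, and $\vec x-\vec y=-2hz$ by \eqref{PH}. For $f=T_xT_y^{-1}$, formula \eqref{twist} gives $u_f=-h(x\cdot b)z$. Since $B\cdot z=0$ and $Q(z)=1$, the lemma follows.
\end{proof}

\subsection{Proof of the main theorem}

By Proposition \ref{cyclic} and Theorem \ref{e}, the homomorphism $e$ induces an isomorphism $H_1(G;\Z)\cong\Z/4\Z$. This settles the cases of $\M_{g,1}(p_2)$ and $\hat{\M}_{(g,1)}(p_2)$. It also shows that
\[
H_1(G/N;\Z)\cong(\Z/4\Z)/e(N)
\]
for every normal subgroup $N$ of $G$. By Proposition \ref{quotients}, it remains to compute $e(N)$ for $N=\Ker\varepsilon$, $\Pi$ and $\mathcal{I}_{g,1}$.

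By (F4), $\Pi$ is generated by $T_{\partial D}$ and the slides $T_xT_y^{-1}$ along nonseparating simple loops. The twist $T_{\partial D}$ acts trivially on $\tilde H$ by \eqref{twist}, so both $e$ and $\varepsilon$ vanish on it. For a slide, $x$ and $y$ bound a subsurface of $\Sigma$ of genus $g-1$, and $\varepsilon(T_xT_y^{-1})=x\cdot\beta$. Hence Lemma \ref{BP} gives
\[
e|_\Pi=(2g-2)\,\varepsilon .
\]
In particular $e(\Ker\varepsilon)=0$, and
\[
H_1(\hat{\M}_{(g)}(p_2);\Z)\cong\Z/4\Z .
\]
Since $\varepsilon$ is surjective, $e(\Pi)$ is generated by $2g-2$. Thus $H_1(\M_g(p_2);\Z)$ is $\Z/4\Z$ for odd $g$ and $\Z/2\Z$ for even $g$.

If $f\in\mathcal{I}_{g,1}$, then $u_f\in\Z z$, so $e(f)$ is even. If $a'$ is a curve that bounds a genus 1 subsurface together with $a$, then $T_aT_{a'}^{-1}\in\mathcal{I}_{g,1}$, and $e(T_aT_{a'}^{-1})=2$ by Lemma \ref{BP}. Hence $e(\mathcal{I}_{g,1})=\{0,2\}$, and
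\[
H_1(\Gamma_g(p_2);\Z)\cong\Z/2\Z .
\]
All the assertions of Theorem \ref{main} are now proved. \qed

\end{document}
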